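# The equivariant quantum Pieri rule by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the equivariant quantum Pieri rule on cylindric shapes of Bertiger, Ehrlich, Milićević and Taipale, directly from the definition of the quantum product. Multiply a Schubert class by the Chern polynomial of the dual tautological bundle. Each empty row of a cylindric shape gives a root of the corresponding coefficient. There are too many roots unless the shape is a vertical strip, and then there are exactly enough to factor the coefficient. Expanding the factors gives the rule.

## 1. The theorem and its known proofs

Fix $1\le m<n$. All partitions lie in the $m\times(n-m)$ rectangle, drawn in matrix coordinates. The boundary of $\mu$ is a path from the southwest to the northeast corner, with steps numbered $1,\dots,n$. On the cylinder $\mathbb Z^2/(-m,n-m)\mathbb Z$ it closes up to a loop $\mu[0]$. Let $\lambda[d]$ be the translate of $\lambda[0]$ by $(d,d)$, where $d\ge0$. If $\lambda[d]$ lies weakly southeast of $\mu[0]$, the boxes between the two loops form the *cylindric shape* $\lambda/d/\mu$.

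Number the $m$ rows of the cylinder from the bottom of the rectangle, and its $n-m$ columns from the right. A shape is a *vertical strip* if it has at most one box in each row, and a *horizontal strip* if it has at most one in each column.

An *extension* of a vertical strip $\lambda/d/\mu$ is a set $A$ of boxes of $\mu$, each of which is the last box of $\mu$ in a row that the strip does not meet. These are the "addable boxes" of [BEMT]. It is a *$p$-extension* if $A$ and the strip together have $p$ boxes. Suppose $\alpha\in A$ lies in row $i$, its right edge is step $u$ of $\mu$, and $A$ and the strip together have $b$ boxes in rows $1,\dots,i-1$. Put
$$\operatorname{wt}^v(\alpha)=t_u-t_{i-b}.$$

Extensions of horizontal strips are defined in the same way, using bottom boxes of columns of $\mu$. Suppose $\alpha\in A$ lies in column $j$, its bottom edge is step $s$ of $\mu$, and $A$ and the strip together have $b$ boxes in columns $1,\dots,j-1$. Put
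$$\operatorname{wt}^h(\alpha)=t_{n+1-(j-b)}-t_s.$$

**Theorem** ([BEMT, Theorem 1]). *For $1\le p\le m$ and $1\le k\le n-m$, the following hold in $QH_T^*(Gr(m,n))$:*
$$\sigma_{(1^p)}\star\sigma_\mu=\sum_{\substack{\lambda/d/\mu\\ \text{vertical strip}}}\ \sum_{p\text{-extensions }A} q^d\prod_{\alpha\in A}\operatorname{wt}^v(\alpha)\,\sigma_\lambda,$$
$$\sigma_{(k)}\star\sigma_\mu=\sum_{\substack{\lambda/d/\mu\\ \text{horizontal strip}}}\ \sum_{k\text{-extensions }A} q^d\prod_{\alpha\in A}\operatorname{wt}^h(\alpha)\,\sigma_\lambda.$$
*Only $d=0$ and $d=1$ occur.*

### Previous work

The case $t=0$ is Bertram's quantum Pieri rule [Be], in Postnikov's cylindric form [Po]. Buch [Bu] reproved it using kernels and spans of rational curves. Mihalcea [Mi] used Buch's method to prove the equivariant case $p=1$, the Chevalley formula, and showed that this case characterizes the ring. Other equivariant quantum Pieri rules are due to Gorbounov and Korff [GK] and to Huang and Li [HL]. For $q=0$ there is a geometric proof in [LRSY].

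The proof in [BEMT] starts from the equivariant Pieri rule of [HL]. It rewrites that rule using the factorial Schur formula for localizations, and then applies the equivariant rim hook rule [BMT].

The simplest previous route that I know is that of Korff and Vasilev [KV]. They build a ring structure on an exterior power by evaluating factorial Schur polynomials at commuting matrices. They identify this ring with $QH_T^*$ through Mihalcea's Chevalley formula and characterization theorem. They then derive positive Pieri rules and compare them with [BEMT].

Fan, Guo, Li and Xiong [FGLX] prove more general Pieri rules in the equivariant quantum $K$-theory of flag varieties, using Demazure recursions and the $K$-theoretic Peterson isomorphism.

### What is new

The contribution here is the proof, and in particular the root count in Lemma 2. **No Pieri, Chevalley, Giambelli or rim hook rule is assumed, even for $q=0$ or $t=0$.** The proof also uses no factorial Schur polynomials, no localization formula, no algebraic model of the ring, and no associativity of $\star$. The geometric tools are ones that already underlie the case $p=1$, which [KV] takes as its starting point.

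Several ingredients are borrowed. The kernel of a curve comes from [Bu], and its use with supports of equivariant classes comes from [Mi]. Lemma 3 adapts the usual linear algebra proof of Pieri's rule (see [Fu2, §9.4] and [Bu]). Formula (3) is a form of the transfer matrix description in [GK], and it has an analogue for flags in [FGLX]. Identity (5) is the standard generating function for factorial elementary symmetric polynomials. What we need of all these is proved below.

## 2. Setup

### Shapes

The vertical steps of $\lambda$ are $u_i(\lambda)=\lambda_{m+1-i}+i$ for $1\le i\le m$. Extend them to a strictly increasing sequence by $u_{i+m}(\lambda)=u_i(\lambda)+n$. Given $\lambda,\mu$ and $d\ge0$, write
$$u_i=u_i(\mu),\qquad v_i=u_{i+d}(\lambda),\qquad r=\sum_{i=1}^m(v_i-u_i)=|\lambda|+nd-|\mu|.$$

The loops $\mu[0]$ and $\lambda[d]$ cross row $i$ at horizontal positions $u_i-i$ and $v_i-i$. So $\lambda/d/\mu$ exists exactly when all $v_i\ge u_i$, and then its row $i$ has $v_i-u_i$ boxes. Its set of *empty rows* is
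$$Z=\{i\in\{1,\dots,m\}: v_i=u_i\}.$$

We make two observations.

* **(a)** If $v_i\le u_i$, then $i\le m-d$, since otherwise $v_i>n$.
* **(b)** If $d\ge1$, then $v_m-u_m=u_d(\lambda)+(n-u_m)\ge d$. So a vertical strip has $d\le1$, and if $d=1$ it has $u_1(\lambda)=1$ and $u_m=n$.

### The quantum product

Let $X=Gr(m,n)$, with tautological subbundle $S$. The diagonal torus $T$ acts on $\mathbb C^n$ with basis $e_1,\dots,e_n$. Put $t_a=-c_1^T(\mathbb Ce_a)$ and $\Lambda=\mathbb Z[t_1,\dots,t_n]$.

Let $E[a,b]$ be the span of $e_a,\dots,e_b$, which is zero if $a>b$. The opposite Schubert varieties
$$\Omega_\mu=\{V:\dim (V\cap E[u_i(\mu),n])\ge m+1-i\ \text{ for } 1\le i\le m\},$$
$$\Omega^\lambda=\{W:\dim (W\cap E[1,u_i(\lambda)])\ge i\ \text{ for } 1\le i\le m\}$$
have codimension $|\mu|$ and dimension $|\lambda|$, respectively. Set $\sigma_\mu=[\Omega_\mu]_T$. By definition [Mi, §3],
$$\gamma\star\sigma_\mu=\sum_{\lambda,d}q^d\,I_\mu^{\lambda,d}(\gamma)\,\sigma_\lambda,\qquad
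I_\mu^{\lambda,d}(\gamma)=\int_{\overline M_{0,3}(X,d)}\mathrm{ev}_1^*\gamma\cdot \mathrm{ev}_2^*[\Omega_\mu]_T\cdot \mathrm{ev}_3^*[\Omega^\lambda]_T. \tag{1}$$
The unit is $\sigma_\emptyset$. Our basis is that of [Mi] in reverse order, which gives the weight convention of [BEMT].

We use three standard facts about $I=I_\mu^{\lambda,d}$. Call a degree $d$ stable map $f:(C,p_1,p_2,p_3)\to X$ *admissible* if $f(p_2)\in\Omega_\mu$ and $f(p_3)\in\Omega^\lambda$.

**Degree.** The map $I:H_T^*(X)\to\Lambda$ is $\Lambda$-linear and lowers degree by $r$, because the moduli space has dimension $\dim X+nd$. Setting $t=0$ gives the ordinary Gromov–Witten invariant.

**Support.** Suppose $\gamma$ restricts to zero outside a closed $T$-stable set $Y\subseteq X$, and no admissible $f$ has $f(p_1)\in Y$. Then $I(\gamma)=0$, because the three factors in (1) are supported on closed sets with empty intersection.

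**Enumeration.** For a Schubert variety $Y$ of codimension $r$ in general position, the ordinary invariant of $[Y]$ is the number of isomorphism classes of admissible maps with $C\cong\mathbb P^1$ and $f(p_1)\in Y$. This is Kleiman transversality [FP, Lemma 14]. Only $Y$ needs to be moved, since a general pair of flags is a translate of our pair of opposite flags.

## 3. Proof of the theorem

### The kernel of a curve

The *kernel* of a stable map $f$ is the subspace $K_f=\bigcap_{x\in C}f(x)$ of $\mathbb C^n$.

**Lemma 1.** *If $f$ is admissible and $1\le i\le m-d$, then $K_f\cap E[u_i,v_i]\neq0$.*

*Proof.* A section of $f^*S\subseteq\mathcal O_C^{\,n}$ is a constant vector, so $K_f=H^0(C,f^*S)$. By Riemann–Roch, its dimension is at least $m-d$. Choose $K\subseteq K_f$ of dimension $m-d$. It has codimension $d$ in both $f(p_2)\in\Omega_\mu$ and $f(p_3)\in\Omega^\lambda$. Hence
$$\dim (K\cap E[u_i,n])\ge m+1-i-d,\qquad \dim (K\cap E[1,v_i])\ge i.$$
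These dimensions add up to more than $\dim K$, so the two subspaces share a nonzero vector. ∎

### Counting roots

Let $z$ be a variable of degree one, and put
$$c(z)=\sum_{j=0}^m c_j^T(S^\vee)(-z)^{m-j},\qquad P(z)=I_\mu^{\lambda,d}(c(z))\in\Lambda[z].$$

**Lemma 2.** *We have $P=0$ unless $\lambda/d/\mu$ is a vertical strip. For a vertical strip, there is an integer $\kappa$ such that*
$$P(z)=\kappa\prod_{i\in Z}(t_{u_i}-z). \tag{2}$$

*Proof.* If some $v_i<u_i$, then by (a) and Lemma 1 there is no admissible map, so $P=0$. Assume therefore that the shape $\lambda/d/\mu$ exists.

The class $c(t_a)$ is the top equivariant Chern class of $\operatorname{Hom}(S,\mathbb Ce_a)$. Projection to the $a$-th coordinate is an invariant section of this bundle. So $c(t_a)$ is supported on the set $Y_a$ of subspaces on which the $a$-th coordinate vanishes.

Let $i\in Z$. By (a) and Lemma 1, every admissible $f$ has $e_{u_i}\in K_f\subseteq f(p_1)$, and so $f(p_1)\notin Y_{u_i}$. Therefore $P(t_{u_i})=0$.

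Thus $P$ has $|Z|$ distinct roots, and it is homogeneous of degree $m-r$ in $t$ and $z$. A shape with $r$ boxes has at least $m-r$ empty rows, with equality exactly when it is a vertical strip. Both claims follow. ∎

### The constant

Comparing leading coefficients in (2) shows that $\kappa$ is the ordinary invariant of $c_r(S^\vee)$. Bertram's rule says that this equals $1$. Here is a direct count.

**Lemma 3.** *For every vertical strip, $\kappa=1$.*

*Proof.* The class $c_r(S^\vee)$ is represented by the locus where $m-r+1$ general linear forms become dependent [Fu1, §14.7]. This is the Schubert variety
$$Y=\{U:\dim(U\cap L)\ge r\},$$
where $L\subset \mathbb C^n$ is general of codimension $m-r+1$. We count the admissible maps with $f(p_1)\in Y$.

Let $D=\langle e_{u_i}:i\in Z\rangle$, which has dimension $m-r$. As $L$ is general, $H=D\oplus L$ is a hyperplane containing no $e_a$ outside $D$. An $m$-plane containing $D$ lies in $Y$ if and only if it is contained in $H$.

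For $i\le m-d$, the space $H\cap E[u_i,v_i]$ is spanned by one vector $w_i$, whose first nonzero coordinate is in position $u_i$ and whose last is in position $v_i$. Indeed, for $i\in Z$ take $w_i=e_{u_i}$. For $i\notin Z$ we have $v_i=u_i+1$, and neither $e_{u_i}$ nor $e_{v_i}$ lies in $D$, because both $u$ and $v$ are strictly increasing. The vectors $w_i$ therefore span a space $K$ of dimension $m-d$, with $D\subseteq K\subseteq H$.

Let $f$ be one of the maps being counted. Lemma 1 gives $D\subseteq K_f\subseteq f(p_1)$, so $K_f\subseteq f(p_1)\subseteq H$. Applying Lemma 1 again gives $K\subseteq K_f$.

If $d=0$, then $f$ must be the constant map to $K$. The positions of the nonzero coordinates of the $w_i$ show that $K\in\Omega_\mu\cap\Omega^\lambda$. Also $K\in Y$, so $\kappa=1$.

If $d=1$, then by (b) every member of $\Omega_\mu$ contains $e_n$, and every member of $\Omega^\lambda$ contains $e_1$. Neither vector lies in $H$, since $1<v_i=u_i<n$ for $i\in Z$. This forces
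$$f(p_2)=V:=K\oplus\mathbb Ce_n,\qquad f(p_3)=W:=K\oplus\mathbb Ce_1.$$
As before, the coordinates of the $w_i$ show that $V\in\Omega_\mu$ and $W\in\Omega^\lambda$. These opposite Schubert varieties are disjoint, since $|\lambda|=|\mu|+r-n<|\mu|$. Hence $V\ne W$, and $f$ must be an isomorphism onto the line $\{U:K\subset U\subset V+W\}$. Exactly one point of this line lies in $Y$, namely $(V+W)\cap H$, and it differs from $V$ and $W$. So again there is exactly one map. ∎

Lemmas 2 and 3 together give
$$c(z)\star\sigma_\mu=\sum_{\substack{\lambda/d/\mu\\ \text{vertical strip}}}q^d\prod_{i\in Z}(t_{u_i}-z)\,\sigma_\lambda. \tag{3}$$

### The column rule

Put $B_s=(t_1-z)\cdots(t_s-z)$ for $0\le s\le m$. These polynomials have distinct degrees in $z$, so they are linearly independent.

First take $\mu=\emptyset$ in (3), so that $u_i=i$. By (b), the vertical strips are the shapes $(1^p)/0/\emptyset$, with $Z=\{1,\dots,m-p\}$. Thus
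$$c(z)=\sum_{p=0}^m B_{m-p}\,\sigma_{(1^p)}. \tag{4}$$
Consequently, for any $\mu$, the product $\sigma_{(1^p)}\star\sigma_\mu$ is the coefficient of $B_{m-p}$ in (3).

To find this coefficient, expand the product over $Z$ one row at a time, from the bottom up, marking some rows along the way. On reaching $i\in Z$ with $s$ earlier rows of $Z$ left unmarked, write
$$t_{u_i}-z=(t_{u_i}-t_{s+1})+(t_{s+1}-z).$$
Mark row $i$ if the first summand is chosen.

The unmarked rows contribute $t_1-z,\ t_2-z,\dots$ in turn. At a marked row $i$ we have $s+1=i-b(i)$, where $b(i)$ counts the rows below $i$ that are marked or meet the strip. Summing over the set $A$ of marked rows gives
$$\prod_{i\in Z}(t_{u_i}-z)=\sum_{A\subseteq Z}B_{m-r-|A|}\prod_{i\in A}\bigl(t_{u_i}-t_{i-b(i)}\bigr). \tag{5}$$
So for a vertical strip, the coefficient of $q^d\sigma_\lambda$ in $\sigma_{(1^p)}\star\sigma_\mu$ is
$$\sum_{\substack{A\subseteq Z\\ |A|=p-r}}\ \prod_{i\in A}\bigl(t_{u_i}-t_{i-b(i)}\bigr). \tag{6}$$

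Suppose $\mu$ has no box in some row of $A$. Then it has none in the lowest row $i$ of $A$, so $v_i=u_i=i$. For $j<i$ this forces $j\le u_j\le v_j\le j$, so the strip misses row $j$. Hence $b(i)=0$, and the term contains the factor $t_i-t_i=0$.

For each remaining set $A$, replace each of its rows by the last box of $\mu$ in that row. This gives exactly the $p$-extensions, and the factors in (6) are the weights $\operatorname{wt}^v$. The first formula is proved, and $d\le1$ by (b).

### The row rule

Take orthogonal complements for the bilinear form $(e_a,e_b)=\delta_{a+b,n+1}$. This gives an isomorphism $Gr(m,n)\to Gr(n-m,n)$. It preserves both coordinate flags, and it carries $\Omega_\mu$ and $\Omega^\lambda$ to $\Omega_{\mu'}$ and $\Omega^{\lambda'}$, where a prime denotes the transpose. It is equivariant for the automorphism of $T$ that induces $t_a\mapsto-t_{n+1-a}$. By (1), this substitution turns the coefficient of $q^d\sigma_{\lambda'}$ in $\sigma_{(1^k)}\star\sigma_{\mu'}$ into the coefficient of $q^d\sigma_\lambda$ in $\sigma_{(k)}\star\sigma_\mu$.

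Transposition matches the horizontal strips $\lambda/d/\mu$ and their extensions with the vertical strips $\lambda'/d/\mu'$ and theirs. It sends column $j$ to row $j$, sends step $s$ to step $n+1-s$, and preserves $b$. The transpose of a box $\alpha\in A$ therefore has vertical weight $t_{n+1-s}-t_{j-b}$. The substitution turns this into
$$t_{n+1-(j-b)}-t_s=\operatorname{wt}^h(\alpha).$$
This proves the second formula and completes the proof of the theorem. ∎

## 4. An example

Take the running example of [BEMT] in $Gr(7,15)$, with $\mu=(6,6,6,3,2,0,0)$, $\lambda=(7,6,6,4,2,1,0)$ and $d=0$. The empty rows are $Z=\{1,3,5,6\}$, so
$$P(z)=(t_1-z)(t_5-z)(t_{11}-z)(t_{12}-z).$$
The coefficient of $\sigma_\lambda$ in $\sigma_{(1^5)}\star\sigma_\mu$ is the coefficient of $B_2$ in $P$. Sets $A$ containing row $1$ contribute zero. The sets $\{5,6\}$, $\{3,6\}$ and $\{3,5\}$ give
$$(t_{11}-t_3)(t_{12}-t_3)+(t_5-t_2)(t_{12}-t_3)+(t_5-t_2)(t_{11}-t_2),$$
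which agrees term by term with [BEMT].
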